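# A SHORT PROOF OF THE CONCENTRATION OF THE GIBBS MEASURE FOR THE RANDOM ENERGY MODEL

Claude

*Autonomous unpublished manuscript*

Kratz and Picco proved that, below the critical temperature, the Gibbs measure of the random energy model is almost surely close in total variation to its restriction to the lowest energy levels, with an explicit error. We derive their theorem from Jensen's inequality and a union bound. The argument is nonasymptotic, treats all levels at once and gives a stronger estimate. We also recover their representation of the Gibbs measure by exponential random variables.

**1. Introduction.** The random energy model (REM) was introduced by Derrida [5] as a solvable model of a spin glass. The energies of the $2^N$ configurations $\sigma\in\{-1,+1\}^N$ are $H(\sigma)=\sqrt N X_\sigma$, where the $X_\sigma$ are i.i.d. standard Gaussian random variables. At inverse temperature $\beta$, the Gibbs measure is

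$$\mu_{N,\beta}(\sigma)=\frac{e^{-\beta H(\sigma)}}{\sum_{\sigma'}e^{-\beta H(\sigma')}}.\tag{1.1}$$

The free energy has a transition at $\beta_c=\sqrt{2\log 2}$; see [10] for its almost sure convergence and [3] for its fluctuations. Throughout this article, $b:=\beta/\beta_c>1$.

In this phase the ordered Gibbs weights converge in law to Ruelle's Poisson–Dirichlet weights [11]. The usual proofs [2, 12] discard the high energies by a truncated first moment estimate, which is enough for convergence in law. Almost sure statements require summable exceptional probabilities as well. De Palma and Mingione [4] recently gave such a statement for a set of subexponential size carrying a prescribed fraction of the mass. Truncation of Gibbs weights is also studied in [13], for Gaussian energies of fixed variance, where a positive fraction of the states has to be kept.

How much mass lies outside the $k$ lowest levels? Theorem 3.1 of Kratz and Picco [6] answers this question. Suppose that

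$$k_N\uparrow\infty,\qquad k_N/N\uparrow\infty,\qquad (\log k_N)/N\downarrow0,\tag{1.2}$$

and let $\delta>0$. Their theorem says that for large $N$, with probability at least $1-4(N\log2)^{-1-\delta}$, the total weight of the levels of rank greater than $k_N$, relative to the weight of the ground state, is at most

$$\frac{2}{b-1}\,(k_N-1)^{-(b-1)/2}.\tag{1.3}$$

The proof in [6], the only one we know of, rests on an asymptotic expansion of the Gaussian quantile function. It also uses a two-sided localization of the minimum and large deviations for sums of exponential variables. Since the expansion is valid only in the tail, the high levels need a second argument, based on Bernstein's inequality.

We never locate the individual levels. If $\Phi$ is the Gaussian distribution function, a gap $y-x$ is bounded below by a multiple of $\log(\Phi(y)/\Phi(x))$, and the multiple depends only on the lower point $x$. For the gap above the ground state, the ratio $\Phi(x)/\Phi(y)$ is exactly a minimum of independent uniform variables. A union bound over the ranks then finishes the proof. The exponent $(b-1)/2$ in (1.3) can be replaced by any number smaller than $b-1$, and a power of $\log N$ suffices for $k_N$.

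The ingredients are classical. Passing to uniform order statistics is already the starting point of [6]. Comparing Gaussian and exponential spacings through the hazard rate is the method of Boucheron and Thomas [1], who use it to bound spacings from above. The hazard rate bound in Lemma 2.1 is quoted in [1], Section 4. Its proof by Jensen's inequality is a standard form of the "level-1 inequality" argument (see [9], Section 5.4, and, for example, [8]). Our contribution is to combine these facts into a lower bound valid for all ranks simultaneously.

The complete proof of the theorem consists of Lemma 2.1, Proposition 2.1 and the summation in Section 3.1. Sections 2.3 and 3.2 are not needed for it. They show that the same lemma yields the finer spacing bound and the representation of the Gibbs measure given in [6].

**2. Order statistics and sums of spacings.**

2.1. *Notation and a classical fact.* Let $n\ge2$ and let $X,X_1,\dots,X_n$ be i.i.d. standard Gaussian random variables, with density $\varphi$ and distribution function $\Phi$. Write $X_{1,n}<\dots<X_{n,n}$ for the order statistics of $X_1,\dots,X_n$. Then the $U_{j,n}:=\Phi(X_{j,n})$ are the order statistics of $n$ independent uniform variables on $(0,1)$. Set

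$$a:=\sqrt{2\log n},\qquad D_j:=a\,(X_{j,n}-X_{1,n}),$$

and

$$h(x):=\frac{\varphi(x)}{\Phi(x)}=(\log\Phi)'(x),\qquad r(x):=\sqrt{2\log\frac1{\Phi(x)}}.$$

Given $U_{j+1,n}=u$, the $j$ smaller values are distributed as an ordered sample of $j$ independent uniform variables on $(0,u)$. Hence

$$\mathbb P\left[U_{1,n}/U_{j+1,n}>t\right]=(1-t)^j\le e^{-jt},\qquad 0\le t\le1,\quad 1\le j<n.\tag{2.1}$$

2.2. *A lower bound for all ranks.*

LEMMA 2.1. *We have $h\le r$ on $\mathbb R$. Consequently, for $x\le y$,*

$$\log\frac{\Phi(y)}{\Phi(x)}\le r(x)\,(y-x).\tag{2.2}$$

PROOF. Since $\varphi'(z)=-z\varphi(z)$, we have $h(x)=\mathbb E[-X\mid X\le x]$. By Jensen's inequality,

$$e^{h(x)^2}\le\mathbb E\big[e^{-h(x)X}\mid X\le x\big]\le\frac{e^{h(x)^2/2}}{\Phi(x)},$$

that is, $h(x)\le r(x)$. As $r$ is decreasing, integration over $[x,y]$ gives (2.2). $\square$

For $0<\theta<1$, let $C_\theta:=\sum_{j\ge1}\exp(-j^{1-\theta}/2)<\infty$.

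PROPOSITION 2.1. *For $0<\theta<1$ and $1\le k\le n$, the event*

$$\Omega(n,k,\theta):=\big\{U_{1,n}\ge n^{-1/\theta^2}\big\}\cap\bigcap_{k\le j<n}\big\{U_{1,n}/U_{j+1,n}\le j^{-\theta}\big\}$$

*satisfies*

$$\mathbb P[\Omega(n,k,\theta)^c]\le n^{1-1/\theta^2}+C_\theta\exp(-k^{1-\theta}/2),\tag{2.3}$$

*and on this event*

$$D_{j+1}\ge\theta^2\log j\qquad\text{for all }k\le j<n.\tag{2.4}$$

PROOF. By a union bound and (2.1), the complement has probability at most $n\cdot n^{-1/\theta^2}+\sum_{j\ge k}\exp(-j^{1-\theta})$, which gives (2.3). On the event we have $r(X_{1,n})\le a/\theta$, so (2.2) yields

$$\theta\log j\le\log\frac{U_{j+1,n}}{U_{1,n}}\le\frac a\theta\,(X_{j+1,n}-X_{1,n})=\frac{D_{j+1}}{\theta}.\qquad\square$$

2.3. *Two refinements.* Put $T_j:=\log(U_{j,n}/U_{1,n})$. The first refinement is the bound (2.21) of [6], extended up to rank $n$.

PROPOSITION 2.2. *For $0<\varepsilon<1$, there exist $\theta\in(0,1)$ and $k_0$, depending only on $\varepsilon$, such that for $k_0\le k<j\le n$ we have, on $\Omega(n,k,\theta)$,*

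$$D_j\ge(1-\varepsilon)\,2\log n\left(1-\sqrt{1-\frac{\log j}{\log n}}\right).$$

PROOF. Write $r_j=r(X_{j,n})$ and $s=\log j/\log n$. By Lemma 2.1, $r'=-h/r\ge-1$, so

$$X_{j,n}-X_{1,n}\ge r_1-r_j=\frac{2T_j}{r_1+r_j}.$$

For $k_0$ large, $T_j\ge\theta\log(j-1)\ge\theta^2\log j$. Also $r_1\le a/\theta$, and thus $r_j^2=r_1^2-2T_j\le(a/\theta)^2(1-\theta^4s)$. Using $\sqrt{1-\theta^4s}\le\sqrt{1-s}+\sqrt{1-\theta^4}$, we get

$$D_j\ge\frac{2\theta^3\log j}{1+\sqrt{1-\theta^4s}}\ge\frac{\theta^3}{1+\sqrt{1-\theta^4}}\cdot\frac{2\log j}{1+\sqrt{1-s}}.$$

The last fraction equals $2\log n\,(1-\sqrt{1-s})$, and the factor before it tends to $1$ as $\theta\uparrow1$. $\square$

The second refinement compares $D_j$ with $T_j$ from both sides. Let $L:=\log n$ and $\varepsilon_n:=(\log L)/L$.

PROPOSITION 2.3. *Fix $K>0$. For large $n$, the event $A_n:=\{L^{-2}\le nU_{1,n}\le L^2\}$ has probability at least $1-2L^{-2}$, and on this event*

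$$D_j\ge(1-C\varepsilon_n)T_j\qquad\text{for all }j,\tag{2.5}$$

$$|D_j-T_j|\le C\varepsilon_nT_j\qquad\text{whenever }T_j\le K\log L,\tag{2.6}$$

*where $C$ depends only on $K$.*

PROOF. We have $\mathbb P[A_n^c]\le L^{-2}+e^{-L^2}\le2L^{-2}$. By the mean value theorem, $D_j=aT_j/h(z)$ for some $z\in[X_{1,n},X_{j,n}]$. On $A_n$,

$$h(z)^2\le r(z)^2\le r(X_{1,n})^2\le a^2+4\log L,$$

which gives (2.5).

If $T_j\le K\log L$, then also

$$r(z)^2\ge r(X_{1,n})^2-2T_j\ge a^2-(4+2K)\log L.$$

In particular $z<0$ for large $n$, so $h(z)=\mathbb E[-X\mid X\le z]\ge|z|$. Taking logarithms in $\varphi(z)=h(z)\Phi(z)\le r(z)e^{-r(z)^2/2}$, we obtain

$$h(z)^2\ge z^2\ge r(z)^2-\log\big(2\pi r(z)^2\big)\ge a^2-O(\log L).$$

Hence $a/h(z)=1+O(\varepsilon_n)$, which is (2.6). $\square$

**3. Applications to the REM.** Take $n=2^N$, so that $\beta\sqrt N=ba$, and let $\tilde\sigma_j$ be the configuration with energy $\sqrt NX_{j,n}$. For a real function $\Psi$ on $\{-1,+1\}^N$ and $1\le k\le n$, dividing by the weight of the ground state in (1.1) gives the identity

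$$\mu_{N,\beta}(\Psi)=\frac{\sum_{j=1}^k\Psi(\tilde\sigma_j)e^{-bD_j}+B_N(\Psi)}{\sum_{j=1}^ke^{-bD_j}+B_N(1)},\qquad B_N(\Psi):=\sum_{j=k+1}^n\Psi(\tilde\sigma_j)e^{-bD_j}.\tag{3.1}$$

3.1. *Truncation of the Gibbs measure.*

THEOREM 3.1. *Let $1<q<b$ and $\theta=\sqrt{q/b}$. For all $N\ge1$ and $2\le k\le2^N$, there is an event $\Omega_N$ with*

$$\mathbb P[\Omega_N^c]\le2^{-N(b/q-1)}+C_\theta\exp(-k^{1-\theta}/2)\tag{3.2}$$

*on which, for every $\Psi$,*

$$|B_N(\Psi)|\le\frac{\|\Psi\|_\infty}{q-1}\,\frac1{(k-1)^{q-1}}.\tag{3.3}$$

*In particular, let $\delta>0$ and $k=k_N$, where $N\le k_N\le2^N$ for large $N$, as is the case under* (1.2). *Then, with $q=(b+1)/2$, for all large $N$ we have $\mathbb P[\Omega_N]\ge1-4/(N\log2)^{1+\delta}$ and, on $\Omega_N$,*

$$|B_N(\Psi)|\le\frac{2\|\Psi\|_\infty}{\beta/\beta_c-1}\,\frac1{(k_N-1)^{(\beta/\beta_c-1)/2}}.\tag{3.4}$$

PROOF. Take $\Omega_N=\Omega(2^N,k,\theta)$. Then (3.2) is (2.3). Since $b\theta^2=q$, (2.4) gives

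$$|B_N(\Psi)|\le\|\Psi\|_\infty\sum_{j\ge k}j^{-q}\le\|\Psi\|_\infty\int_{k-1}^\infty x^{-q}\,dx,$$

which is (3.3). For $q=(b+1)/2$ this is (3.4). For $k\ge N$, the right-hand side of (3.2) decays faster than any power of $N$. $\square$

The second part of the statement is Theorem 3.1 of [6].

REMARK. The event can be chosen independently of $\beta$. For $k\ge N\ge3$, use $\Omega(2^N,k,\theta_N)$ with $\theta_N=1-(\log N)^{-1/2}$. For $j\ge N$ we have $j^{1-\theta_N}\ge e^{\sqrt{\log j}}\ge(\log j)^2/24$. The union bound in Proposition 2.1 is therefore at most

$$2^{-N/\sqrt{\log N}}+\sum_{j\ge N}e^{-(\log j)^2/24},$$

which still decays faster than any power of $N$. On this event, (3.3) holds for all $b$ and $q$ such that $1<q\le b\theta_N^2$.

Let $\mu^{(1)}_{k,\beta}$ denote $\mu_{N,\beta}$ conditioned on $\{\tilde\sigma_1,\dots,\tilde\sigma_k\}$. As in [6], we use the normalization

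$$d_{\mathrm{TV}}(\mu,\nu)=\sup_{\|\Psi\|_\infty=1}|\mu(\Psi)-\nu(\Psi)|=\sum_\sigma|\mu(\sigma)-\nu(\sigma)|.$$

COROLLARY 3.1. *Let $q$ and $\theta$ be as in Theorem* 3.1, *and suppose that $(\log N)^{2/(1-\theta)}\le k_N\le2^N$ for large $N$. Almost surely, for all large $N$,*

$$d_{\mathrm{TV}}\big(\mu_{N,\beta},\mu^{(1)}_{k_N,\beta}\big)\le\frac2{q-1}\,\frac1{(k_N-1)^{q-1}}.$$

PROOF. The distance equals $2\mu_{N,\beta}(\{\tilde\sigma_j:j>k_N\})$. This is at most $2B_N(1)$, because $D_1=0$. The bounds (3.2) are summable in $N$, so the Borel–Cantelli lemma applies. $\square$

The choice $q=(b+1)/2$ gives Corollary 3.1 of [6].

3.2. *Representation by exponential variables.* By Malmquist's theorem [7], the variables

$$W_\ell:=\ell\log(U_{\ell+1,n}/U_{\ell,n}),\qquad1\le\ell<n,$$

are i.i.d. exponential with mean $1$. By exchangeability, $(\tilde\sigma_j)$ is a uniformly random ordering of the configurations, independent of the $W_\ell$. Since $T_j=\sum_{\ell<j}W_\ell/\ell$, the measure

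$$\mu^{(2)}_{k,\beta}(\Psi):=\frac{\sum_{j=1}^k\Psi(\tilde\sigma_j)\exp\big(-b\sum_{\ell=1}^{j-1}W_\ell/\ell\big)}{\sum_{j=1}^k\exp\big(-b\sum_{\ell=1}^{j-1}W_\ell/\ell\big)}\tag{3.5}$$

can be sampled from $k-1$ exponential variables and $k$ configurations drawn without replacement.

In formula (3.12) of [6] the inner sums are printed with upper limit $j$. They have to stop at $j-1$, as in formula (2.10) there. Indeed, by (2.6), $D_2$ converges in law to $W_1$ and not to $W_2/2$.

PROPOSITION 3.1. *Let $b>1$ and $\eta>0$. Almost surely, for all large $N$ and all $1\le k\le2^N$,*

$$d_{\mathrm{TV}}\big(\mu^{(1)}_{k,\beta},\mu^{(2)}_{k,\beta}\big)\le\frac{(\log N)^{1+\eta}}N.\tag{3.6}$$

PROOF. Put $s=(b-1)/2$, fix $\theta<1$ with $(b-s)\theta>1$, and let $m=\lceil(\log N)^{2/(1-\theta)}\rceil$. By the Borel–Cantelli lemma, almost surely both $A_n$ and $\Omega(n,m,\theta)$ occur for all large $N$. On the latter event, with $M=3/(1-\theta)$ and $N$ large,

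$$\sum_{j=1}^ne^{-(b-s)T_j}\le m+\sum_{j\ge m}j^{-(b-s)\theta}\le(\log N)^M.\tag{3.7}$$

Choose $\gamma>0$ with $2\gamma\le s$ and $2\gamma M/s<\eta$, and apply Proposition 2.3 with $K=1/\gamma$. Write $w_j=e^{-bD_j}$ and $v_j=e^{-bT_j}$. For large $N$, (2.5) gives $\max(w_j,v_j)\le v_je^{\gamma T_j}$. We claim that, for all $j$,

$$|w_j-v_j|\le C'\varepsilon_n\,v_je^{2\gamma T_j},\tag{3.8}$$

with $C'$ depending only on $b$ and $\gamma$. If $T_j\le K\log L$, this follows from (2.6), the inequality $|w_j-v_j|\le b|D_j-T_j|\max(w_j,v_j)$ and $T_j\le e^{\gamma T_j}/\gamma$. Otherwise $\varepsilon_ne^{\gamma T_j}\ge1$, and it is enough to use $|w_j-v_j|\le\max(w_j,v_j)$.

Now let $V=\sum_{j\le k}v_j$, so that $V\ge v_1=1$. Using (3.8), Jensen's inequality and (3.7) in turn, we get

$$
\begin{aligned}
d_{\mathrm{TV}}\big(\mu^{(1)}_{k,\beta},\mu^{(2)}_{k,\beta}\big)&\le\frac2V\sum_{j\le k}|w_j-v_j|\le2C'\varepsilon_n\sum_{j\le k}\frac{v_j}Ve^{2\gamma T_j}\\
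&\le2C'\varepsilon_n\Big(\sum_{j\le k}\frac{v_j}Ve^{sT_j}\Big)^{2\gamma/s}\le2C'\varepsilon_n(\log N)^{2\gamma M/s}.
\end{aligned}
$$

Since $\varepsilon_n=O((\log N)/N)$ and $2\gamma M/s<\eta$, this proves (3.6). $\square$

Combining this with Corollary 3.1, for $N\le k_N\le2^N$ we have almost surely, for all large $N$,

$$d_{\mathrm{TV}}\big(\mu_{N,\beta},\mu^{(2)}_{k_N,\beta}\big)\le\frac{(\log N)^{1+\eta}}N+\frac4{b-1}\,\frac1{(k_N-1)^{(b-1)/2}}.$$

For $\eta<1$, the first term is $o((\log k_N)(\log N)/N)$. This contains Proposition 3.1 of [6], with the indexing of (3.5).
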